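\documentclass[reqno,12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}

\theoremstyle{remark}
\newtheorem*{Remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb Q}}

\begin{document}

\title{Entire quotients and roots of $E$-functions: a proof by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g$ be an entire function, some power of which is an $E$-function, and let $L$ be a linear differential operator over $\Qbar(x)$. Fischler and Rivoal proved that $L(g)/g$ is a polynomial as soon as it is entire; this settles a case of a conjecture of Jossen. We give a half-page proof, in which the differential equation is rescaled on small discs. It needs only Cauchy's inequalities, the maximum principle and Liouville's theorem. We also shorten their application to $E$-functions whose zeros have equal multiplicities, and complete its proof when the origin is one of the zeros.
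\end{abstract}

\section{Introduction}

We view $\Qbar$ as a subfield of $\C$. A function is {\em holonomic} if it satisfies a non-trivial homogeneous linear differential equation over $\C(x)$. A series $f(x)=\sum_{n\ge0}a_nx^n/n!$ with algebraic coefficients is an {\em $E$-function} if, for some $C>0$:

\smallskip
$(i)$ a non-zero element of $\Qbar(x)[d/dx]$ annihilates $f$;

$(ii)$ for every $n$, the conjugates of $a_n$ are at most $C^{n+1}$ in modulus;

$(iii)$ for every $n$, the numbers $a_0,\ldots,a_n$ have a common denominator at most $C^{n+1}$.
\smallskip

\noindent Such a series defines an entire function. We call a series $\sum a_nx^n/n!$ {\em globally bounded} if all the $D^{n+1}a_n$ are algebraic integers, for a suitable integer $D\ge1$.

\medskip

Jossen has conjectured that a quotient of two $E$-functions is again an $E$-function whenever it is entire (see \cite[Conjecture~1.1]{fr}). Our subject is the following theorem of Fischler and Rivoal \cite[Theorem~1.2]{fr}. For $m=1$, it confirms the conjecture when the numerator is the image of the denominator under a differential operator.

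\begin{theo}\label{thmain}
Let $m\ge1$ be an integer, $g\ne0$ an entire function and $L\in\Qbar(x)[d/dx]$. If $g^m$ is an $E$-function and $L(g)/g$ is entire, then $L(g)/g$ is a polynomial with algebraic coefficients.
\end{theo}

The proof in \cite[\S2]{fr} starts from the asymptotic expansions of $E$-functions in large sectors, which come from Andr\'e's duality theorem. Away from finitely many directions, it extracts an $m$-th root and applies $L$, so as to bound $L(g)/g$ along rays. It then uses that this entire quotient is of exponential type, together with a theorem of Phragm\'en--Lindel\"of type, to pass from rays to half-planes.

Classical function theory offers two other routes, valid for every entire $g$ of finite order. One may quote Nevanlinna's lemma on the logarithmic derivative \cite[Chapters~2 and~3]{haymanbook}, by which the mean of $\log^+|g^{(k)}/g|$ on $|x|=r$ is $O(\log r)$. One may also differentiate the Hadamard product of $g$ and estimate the resulting series on circles that stay away from the zeros. These deductions are brief because the quoted theorems carry the difficulty. Written in full, each requires a bound for the number of zeros in large discs, a representation of $g'/g$ in terms of these zeros, and an estimate of their total contribution.

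\medskip

Our proof uses no asymptotic expansion, no information on the zeros of $g$, and not even a bound on its growth. It rests on one observation. On a disc of radius $|x|^{-d}$ around a distant point $x$, with $d$ large but fixed, a suitably normalized holonomic function is close to a non-zero polynomial of bounded degree. Its modulus is therefore comparable to its maximum along some circle around $x$. This property concerns moduli only, so that it passes from $g^m$ to $g$ at no cost. We obtain in this way the following statement, from which Theorem~\ref{thmain} is immediate.

\begin{theo}\label{thhol}
Let $m\ge1$ be an integer, $g\ne0$ an entire function and $L\in\C(x)[d/dx]$. If $g^m$ is holonomic and $L(g)/g$ is entire, then $L(g)/g\in\C[x]$.
\end{theo}

Entire holonomic functions have finite order, so the classical routes yield this statement too; our contribution is the proof. Its ingredients have precedents. Rescaling around a sequence of bad points is familiar from Zalcman's lemma \cite{zalcman}. That solutions of linear differential equations behave locally like polynomials of bounded degree is a theme of the theory of functions of bounded index, see Shah \cite{shah}, Hayman \cite{hayman} and the survey \cite{frs}; Fricke \cite{fricke} related bounded index to bounds on logarithmic derivatives. This is the closest earlier work we know of. No result from it is used below.

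\bigskip

Theorem~\ref{thmain} is applied in \cite[Theorem~1.5]{fr} to multiple zeros, as follows.

\begin{theo}\label{throot}
Let $m\ge2$, and let $f\in\Q[[x]]\setminus\{0\}$ be a globally bounded $E$-function annihilated by a non-zero operator of order at most $m+1$ in $\Q(x)[d/dx]$. If every zero of $f$ has multiplicity $m$, then $f=g^m$ for a globally bounded $E$-function $g$ with simple zeros. This function lies in $\theta\,\Q[[x]]$ for some $\theta$ with $\theta^m\in\Q^*$, and is annihilated by a non-zero operator of order at most $2$ in $\Q(x)[d/dx]$.
\end{theo}

When $f(0)\neq0$, we deduce this without Hadamard's theorem, Perron's theorem or the canonical decomposition of $E$-functions, all of which are used in \cite[\S3]{fr}. The case $f(0)=0$ is reduced there to the previous one by asserting that $f(x)/x^m$ is globally bounded. This can fail: $f(x)=(e^x-1)^2$ satisfies the hypotheses with $m=2$, but
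$$
\frac{f(x)}{x^2}=\sum_{n\ge0}\frac{2^{n+2}-2}{(n+1)(n+2)}\cdot\frac{x^n}{n!},
$$
and for $n=p-1$ the first fraction has the odd prime $p$ in its denominator. We therefore give a separate argument for this case. It is a repair rather than a simplification, and it relies on Gorelov's classification of $E$-functions of order~$2$. The results of \cite{fr} that depend on Schanuel's conjecture, or on other conjectures, are not considered here.

\bigskip

Theorems~\ref{thmain} and~\ref{thhol} are proved in \S\ref{secmain}, which depends on nothing else in the paper. We derive Theorem~\ref{throot} in \S\ref{secroot}, apart from the study of denominators when $f(0)=0$, which is carried out in \S\ref{secorigin}.

\section{Entire quotients of the form $L(g)/g$}\label{secmain}

In this section, $\|\cdot\|$ is the supremum norm on the disc $|t|\le1$.

\begin{proof}[Proof of Theorem~\ref{thhol}]
Put $f=g^m$ and $h=L(g)/g$, and write
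$$
f^{(\mu)}=\sum_{j=0}^{\mu-1}A_jf^{(j)},\qquad h=\sum_{k=0}^{\ell}B_k\,\frac{g^{(k)}}{g},
$$
with $\mu\ge1$ and $A_j,B_k\in\C(x)$. Choose an integer $d\ge1$ such that all $A_j$ and $B_k$ are $o(|x|^d)$ at infinity, and let $N=d(\ell+1)$. By Liouville's theorem, it is enough to prove that $h(x)=O(|x|^N)$. Suppose on the contrary that $|h(x_n)|/|x_n|^N\to\infty$ for some sequence $x_n\to\infty$. Set
$$
\rho_n=|x_n|^{-d},\qquad g_n(t)=c_n\,g(x_n+\rho_nt),\qquad f_n=g_n^m,
$$
where $c_n>0$ is determined by
\begin{equation}\label{eqnorm}
\max_{0\le j<\mu}\|f_n^{(j)}\|=1 .
\end{equation}

The differential equation becomes
$$
f_n^{(\mu)}(t)=\sum_{j=0}^{\mu-1}\rho_n^{\mu-j}A_j(x_n+\rho_nt)\,f_n^{(j)}(t),
$$
so that $\|f_n^{(\mu)}\|\to0$ by the choice of $d$. Passing to a subsequence, we may assume that the bounded sequences $(f_n^{(j)}(0))_n$, $0\le j<\mu$, converge. Integrating $\mu$ times from $0$, we obtain a polynomial $P$ such that $\|f_n^{(j)}-P^{(j)}\|\to0$ for all $j<\mu$. By \eqref{eqnorm}, $P\ne0$.

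Choose a circle $|t|=r$, with $0<r<1/2$, on which $P$ does not vanish. Since $|g_n|^m\to|P|$ uniformly, there is $\delta>0$ such that $|g_n|\ge\delta$ on this circle for all large $n$. Moreover $\|g_n\|\le1$ by \eqref{eqnorm}, so Cauchy's inequalities give $|g_n^{(k)}|\le2^kk!$ there. Hence, uniformly for $|t|=r$,
$$
h(x_n+\rho_nt)=\sum_{k=0}^{\ell}B_k(x_n+\rho_nt)\,\rho_n^{-k}\,\frac{g_n^{(k)}(t)}{g_n(t)}=O(|x_n|^N).
$$
As $h$ is entire, the maximum principle gives $h(x_n)=O(|x_n|^N)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmain}]
By Theorem~\ref{thhol}, $L(g)/g\in\C[x]$. If $\theta x^\nu$ is the first non-zero term of the Taylor series of $g$, then $g^m=\theta^mx^{m\nu}(1+w)$ with $\theta\in\Qbar$ and $w\in x\Qbar[[x]]$. Thus $g=\theta x^\nu(1+w)^{1/m}\in\Qbar[[x]]$, and $L(g)/g$ has algebraic coefficients.
\end{proof}

\begin{Remark*}
The proof also bounds the degree. If $A_j=O(|x|^{s(\mu-j)})$ for all $j$, with $s\ge0$, one may take $\rho_n=|x_n|^{-s-\varepsilon}$ for any $\varepsilon>0$. This gives $\deg h\le\max_k(\deg B_k+ks)$. Equality holds for $g=\exp(x^{s+1})$ and $L=(d/dx)^\ell$, when $s$ is an integer.
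\end{Remark*}

\section{Proof of Theorem~\ref{throot}}\label{secroot}

Let $f$ be as in Theorem~\ref{throot}. Dividing it by a rational number $\theta^m$, we may assume that $f=x^{m\nu}(1+w)$ with $\nu\in\{0,1\}$ and $w\in x\Q[[x]]$. For any integer $D\ge1$, we are also free to replace $f(x)$ with $D^{-m\nu}f(Dx)$; we call this a dilation.

\subsection{Construction and growth of $g$}

Since $\C$ is simply connected and all zeros of $f$ have multiplicity $m$, there is an entire function $g$ with simple zeros such that $g^m=f$. We choose the one with expansion $x^\nu(1+w)^{1/m}\in\Q[[x]]$. Condition $(ii)$ for $f$ gives $|g(x)|^m\le Ce^{C|x|}$. Cauchy's inequality on $|x|=n$ then yields $|g^{(n)}(0)|\le (Ce^{Cn})^{1/m}$, so $g$ satisfies $(ii)$.

\subsection{The differential equation of $g$}

After differentiating the equation of $f$ if its order is less than $m$, we have $\sum_{j=0}^{m+1}p_jf^{(j)}=0$ with $p_j\in\Q[x]$ and $(p_m,p_{m+1})\ne(0,0)$. At a zero $\xi$ of $g$,
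$$
f(\xi+t)=g'(\xi)^mt^m+\frac m2\,g'(\xi)^{m-1}g''(\xi)\,t^{m+1}+O(t^{m+2}).
$$
Evaluating the equation at $\xi$ and dividing by $m!\,g'(\xi)^{m-1}$, we see that
$$
L(g):=\binom{m+1}{2}p_{m+1}g''+p_mg'
$$
vanishes at $\xi$. Therefore $h=L(g)/g$ is entire. It is a polynomial by Theorem~\ref{thmain}, and has rational coefficients because $g$ does. The non-zero operator $L-h\in\Q[x][d/dx]$ has order at most $2$ and annihilates $g$.

\subsection{Denominators when $f(0)\neq0$}

It remains to show that $g$ is globally bounded, since this implies $(iii)$. Assume that $\nu=0$. After a dilation, $f(0)=1$ and $f^{(n)}(0)\in m\Z$ for all $n\ge1$. Differentiating $fg'=(f'/m)g$ exactly $n$ times at $0$ expresses $g^{(n+1)}(0)$ as a $\Z$-linear combination of $g(0),\ldots,g^{(n)}(0)$. As $g(0)=1$, all $g^{(n)}(0)$ are integers. Theorem~\ref{throot} is proved in this case.

\section{Denominators when $f$ vanishes at the origin}\label{secorigin}

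We keep the notation of \S\ref{secroot}, and prove that $g$ is globally bounded when $\nu=1$. For each prime $p$, we fix an extension $v_p$ of the $p$-adic valuation to $\Qbar$. We write $(y)_k=y(y+1)\cdots(y+k-1)$. If $y\in\Q$ has denominator $M$, then
\begin{equation}\label{eqbinom}
M^{2k}\binom yk\in\Z\qquad\mbox{and}\qquad M^{2k}\frac{(y)_k}{k!}\in\Z .
\end{equation}
Indeed $\binom{\pm y}k\in\Z_p$ if $p\nmid M$, while $v_p(k!)\le k$ takes care of the primes dividing $M$.

We shall use the following theorem of Gorelov \cite{gorelov}; see \cite{rr1,rr2} for other proofs.

\begin{prop}[Gorelov]\label{propgor}
An $E$-function annihilated by a non-zero operator of order at most $2$ in $\Qbar(x)[d/dx]$ has the form $e^{\kappa x}\big(a(x)F(\lambda x)+b(x)F'(\lambda x)\big)$, where $\kappa,\lambda\in\Qbar$, $a,b\in\Qbar(x)$, and
$$
F(x)={}_1F_1(\alpha;\beta;x)=\sum_{n\ge0}\frac{(\alpha)_n}{(\beta)_n}\,\frac{x^n}{n!},\qquad \alpha\in\Q,\quad\beta\in\Q\setminus\Z_{\le0}.
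$$
\end{prop}

For reducible operators, the result is often stated with $\alpha=1$ and with the constant $1$ in place of $F'$. That form is included in the one above: if $\alpha=1$ then $\beta-1=xF'-(x+1-\beta)F$, and $\beta=1$ can be traded for $\beta=2$ because $e^x=1+x\,{}_1F_1(1;2;x)$.

\subsection{The root $g$ is an $E$-function}

Write $w=\sum_{n\ge1}w_nx^n$ and
$$
\frac{g(x)}{x}=\sum_{k\ge0}\binom{1/m}{k}w^k=\sum_{n\ge0}u_nx^n .
$$
After a dilation, we have $(n+m)!\,w_n\in\Z$ for all $n$, and $v_p(w_n/m^2)\ge0$ for all $n$ and all $p\le m$. For these primes, \eqref{eqbinom} gives $v_p(u_n)\ge0$.

Now let $p>m$. We have $v_p((n+m)!)=0$ if $n<p-m$, and $v_p((n+m)!)\le\frac{n+m-1}{p-1}\le\frac n{p-m}$ otherwise. So $v_p(w_n)\ge-n/(p-m)$. This bound is inherited by the coefficients of $w^k$, whence
\begin{equation}\label{equn}
v_p(u_n)\ge-\frac{n}{p-m}.
\end{equation}
In particular, only primes $p$ with $m<p\le n+m$ occur in the denominators of $u_0,\ldots,u_n$. Legendre's formula gives $v_p(k!)\ge\frac k{p-1}-1-\frac{\log k}{\log p}$ for $k\geq1$. The least common denominator of the $k!\,u_k$, $k\le n$, therefore has logarithm at most
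$$
\sum_{m<p\le n+m}\Big(\frac{n(m-1)\log p}{(p-1)(p-m)}+\log p+\log n\Big),
$$
which is $O(n)$ by Chebyshev's estimate. Thus $g$ satisfies $(iii)$, and Proposition~\ref{propgor} applies to it.

\subsection{The root $g$ is globally bounded}

The power series $g$ has the following two properties, the second one by \eqref{equn}:
\begin{itemize}
\item[(A)] $g^m$ is globally bounded;
\item[(B)] for all large $p$ and all $n<p-m$, the coefficient of $x^n$ in $g$ has valuation $v_p\ge0$.
\end{itemize}
Globally bounded series form a ring, in which $q(x)e^{\kappa x}$ is a unit if $\kappa\in\Qbar$, $q\in\Qbar[x]$ and $q(0)\ne0$. Replacing $g(x)$ with $q(x)e^{\kappa x}g(\lambda x)$, where $\lambda\in\Qbar^*$, thus affects neither (A), nor (B), nor the desired conclusion. If such a replacement makes $g$ a polynomial, we are done. Otherwise Proposition~\ref{propgor} allows us to assume that
$$
g=aF+bF',\qquad a,b\in\Qbar[x,1/x],\qquad \alpha,\beta\in\Q\setminus\Z_{\le0}.
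$$
Using Kummer's identity ${}_1F_1(\alpha;\beta;x)=e^x{}_1F_1(\beta-\alpha;\beta;-x)$, we may also assume that $\alpha\in\Z$ or $\alpha-\beta\notin\Z$. Let
$$
c(s)=\frac{\Gamma(\beta)\,\Gamma(s+\alpha)}{\Gamma(\alpha)\,\Gamma(s+\beta)\,\Gamma(s+1)},
$$
so that $F=\sum_{n\ge0}c(n)x^n$. Expanding $aF+bF'$, we find that for large $n$ the coefficient of $x^n$ in $g$ is $G(n)$, where
\begin{equation}\label{eqG}
G(s)=\sum_{|k|\le K}q_k(s)\,c(s+k)=R(s)\,c(s)
\end{equation}
with $q_k\in\Qbar[s]$ and $R\in\Qbar(s)\setminus\{0\}$. There are three cases.

\medskip

{\em First case: $\beta\notin\Z$.} Then $\alpha-\beta\notin\Z$. Let $\langle y\rangle\in(0,1]$ denote the representative of $y$ modulo~$1$. We can choose $\epsilon=\pm1$ such that $\langle\epsilon\beta\rangle<\langle\epsilon\alpha\rangle$. By Dirichlet's theorem, there are arbitrarily large primes $p$ congruent to $\epsilon$ modulo a common denominator of $\alpha$ and $\beta$. For such a large $p$ and $y\in\{\alpha,\beta\}$, the least integer $j\ge0$ with $v_p(y+j)>0$ is $j_y=p\langle\epsilon y\rangle-y$. Hence $v_p(c(n))<0$ whenever $j_\beta<n\le j_\alpha$ and $n<p-m$. Both $j_\beta$ and the number of these $n$ tend to infinity with $p$. On the other hand, reducing the numerator and denominator of $R$ shows that $v_p(R(n))=0$ for all but a bounded number of $n\in[0,p)$. This contradicts (B), so this case does not occur.

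\medskip

{\em Second case: $\beta\in\Z$ and $\alpha\notin\Z$.} Now $c$ vanishes at the negative integers, so $G(n)$ is the coefficient of $x^n$ in $g$ for every $n\in\Z$. In particular $G$ vanishes at the negative integers too. Increase $K$ in \eqref{eqG} so that $K\ge\beta$ and $R$ has no pole in $(-\infty,-K]$, and consider
$$
Q(s)=\Gamma(\alpha-2K)\,\Gamma(s+K+1)\cdot\frac{\Gamma(s+1)\,G(s)}{\Gamma(s+\alpha-K)} .
$$
The sum in \eqref{eqG} shows that $G(s)/\Gamma(s+\alpha-K)$ is entire, and its zeros cancel the poles of $\Gamma(s+1)$. Any pole of $Q$ is therefore an integer less than $-K$. But $G=Rc$ shows that $Q$ is the product of $R$ by an element of $\Q[s]$. So $Q$ has no pole, and $Q\in\Qbar[s]$. Finally
$$
g^{(n)}(0)=n!\,G(n)=Q(n)\,\frac{(\alpha-2K)_{n+K}}{(n+K)!},
$$
and $g$ is globally bounded by \eqref{eqbinom}.

\medskip

{\em Third case: $\alpha,\beta\in\Z$.} Here $(n+\beta-1)!\,c(n)$ is a polynomial in $n$, so that $g=U+Ve^x$ with $U,V\in\Qbar[x,1/x]$. If $V$ is a polynomial then so is $U$, and $g$ is globally bounded. Otherwise $V\sim\gamma x^{-k}$ and $U\sim-\gamma x^{-k}$ at $0$, with $k\ge1$ and $\gamma\in\Qbar^*$. Then $g^m$ is the sum of $\gamma^mx^{-mk}(e^x-1)^m$ and of a $\Qbar$-linear combination of functions $x^{-i}e^{jx}$ with $i<mk$ and $0\le j\le m$. Take $n=m(p-k)$, where $p$ is a large prime. The function $x^{-i}e^{jx}$ contributes $j^{n+i}n!/(n+i)!$ to the coefficient of $x^n/n!$, and this number is $p$-integral. The first term contributes
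$$
\gamma^m\,\frac{n!}{(mp)!}\sum_{j=0}^m(-1)^{m-j}\binom mj j^{mp}.
$$
By Fermat's little theorem, the sum is congruent to $\sum_j(-1)^{m-j}\binom mj j^m=m!$ modulo $p$, so this contribution has valuation $-1$. As $p$ is arbitrarily large, this contradicts (A). The proof of Theorem~\ref{throot} is complete. \qed

\begin{thebibliography}{99}

\bibitem{fr} S. Fischler, T. Rivoal, {\em Zeros of $E$-functions and of exponential polynomials defined over $\Qbar$}, arXiv:2503.20345 (2025).

\bibitem{fricke} G. H. Fricke, {\em Functions of bounded index and their logarithmic derivatives}, Math. Ann. {\bf 206} (1973), 215--223.

\bibitem{frs} G. H. Fricke, R. Roy, S. M. Shah, {\em Bounded index, entire solutions of ordinary differential equations and summability methods}, Internat. J. Math. Math. Sci. {\bf 4} (1981), 417--434.

\bibitem{gorelov} V. A. Gorelov, {\em On the Siegel conjecture for second-order homogeneous linear differential equations}, Math. Notes {\bf 75} (2004), 513--529.

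\bibitem{haymanbook} W. K. Hayman, {\em Meromorphic functions}, Clarendon Press, Oxford, 1964.

\bibitem{hayman} W. K. Hayman, {\em Differential inequalities and local valency}, Pacific J. Math. {\bf 44} (1973), 117--137.

\bibitem{rr1} T. Rivoal, J. Roques, {\em On the algebraic dependence of $E$-functions}, Bull. London Math. Soc. {\bf 48} (2016), 271--279.

\bibitem{rr2} T. Rivoal, J. Roques, {\em Siegel's problem for $E$-functions of order $2$}, in: Transcendence in Algebra, Combinatorics, Geometry and Number Theory, Springer Proc. Math. Stat. {\bf 373}, 2021.

\bibitem{shah} S. M. Shah, {\em Entire functions of bounded index}, Proc. Amer. Math. Soc. {\bf 19} (1968), 1017--1022.

\bibitem{zalcman} L. Zalcman, {\em A heuristic principle in complex function theory}, Amer. Math. Monthly {\bf 82} (1975), 813--817.

\end{thebibliography}

\bigskip

\noindent Keywords: $E$-functions, Holonomic functions, Jossen's conjecture, Rescaling.

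\bigskip

\noindent MSC 2020: 11J91, 30D20, 34M03.

\end{document}
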